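\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{ThNum}{Theorem}
\newtheorem{LemNum}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\real}{\mathbf R}
\newcommand{\complex}{\mathbf C}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[Points on the circle and monotone traces]{Weighted points on the circle and monotone traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kojima, Nishi and Yamashita made Yoshida's space of configurations of $n\geq5$ points on the circle into a hyperbolic cone-manifold. They showed that, near equal weights, the space of weights embeds in a Teichm\"uller space for $n=5$ and in a character variety for $n=6$. We give a short proof of these results. One product of $2\times2$ matrices detects the singular set and supplies, for each triple of points, a trace that increases with the three weights. The pigeonhole principle then gives both embeddings, on the whole space of weights.
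\end{abstract}

\maketitle

\section{Introduction}

For $n\geq5$, write $X(n)$ for the set of $n$-tuples of distinct points of $\RP^1$ modulo $\PGL(2,\real)$. It consists of $(n-1)!/2$ open cells, one for each cyclic order taken up to reversal. Yoshida \cite{Yoshida} joined these cells into a space $X_Y(n)$ by admitting all configurations that have fewer than $n/2$ points at any one place.

Kojima, Nishi and Yamashita \cite{KNY} put a hyperbolic metric on this space. Choose weights in the convex set
\[
\Theta_n=\Bigl\{\theta\in\real^n \Bigm| \theta_i>0,\ \sum_i\theta_i=2\pi,\ \theta_i+\theta_j<\pi \text{ for } i\ne j\Bigr\}.
\]
The Schwarz--Christoffel map turns a configuration into a convex polygon with exterior angles $\theta_i$. By the construction of Thurston \cite{Thurston} and Bavard and Ghys \cite{BG}, the polygons with a given cyclic order form a hyperbolic polyhedron. These polyhedra glue to a space $\overline{X_{n,\theta}}$, written $\overline{X_n}$ at the equal weight $\theta^0=(2\pi/n,\dots,2\pi/n)$.

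Three theorems are proved in \cite{KNY}. The first says that $\overline{X_n}$ is a hyperbolic cone-manifold homeomorphic to $X_Y(n)$, singular exactly when $n\geq7$. The other two say that $\theta\mapsto\overline{X_{n,\theta}}$ is a local embedding at $\theta^0$, into a Teichm\"uller space if $n=5$, and into the character variety that parameterizes Dehn fillings if $n=6$. Their proofs compute edge lengths and dihedral angles, add them by trigonometry, and evaluate a Jacobian in each dimension. The sequel \cite{YNK} proves that both maps are globally injective, by a separate argument that recovers the weights from the shapes of the cells. Related treatments are due to Kapovich and Millson \cite{KM} and Morin and Nishi \cite{MN}. Fillastre \cite{Fillastre} uses mixed areas to study the polyhedra and their gluing for general weights in all dimensions.

Our first aim is to prove the geometrization, for every $\theta\in\Theta_n$, using side lengths as the only coordinates (Theorem~\ref{Th:cone}). When the points $i$ and $j$ pass each other, these coordinates change by a linear rule involving the single number
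\begin{equation}\label{eq:kappa}
\kappa_{ij}=\frac{\sin\theta_i+\sin\theta_j}{\sin(\theta_i+\theta_j)}
=\frac{1+\tan(\theta_i/2)\tan(\theta_j/2)}{1-\tan(\theta_i/2)\tan(\theta_j/2)}>1 .
\end{equation}
When three points run through their six orders, the resulting holonomy is described by the square of a $2\times2$ matrix of trace
\begin{equation}\label{eq:T}
T_{ijk}=\kappa_{ij}\kappa_{ik}\kappa_{jk}-\kappa_{ij}-\kappa_{ik}-\kappa_{jk}.
\end{equation}

Our second aim is to show that the two deformation maps are embeddings of all of $\Theta_5$ and $\Theta_6$ (Theorems~\ref{Th:five} and~\ref{Th:six}). This contains the local theorems of \cite{KNY} and the injectivity theorems of \cite{YNK}. The reason is brief. By \eqref{eq:kappa} and \eqref{eq:T}, $T_{ijk}$ increases with each of its three weights, and when five or more weights vary, some three of them move in the same direction. No hyperbolic length, angle or Jacobian has to be computed, and the local parameterization of Dehn fillings is not used.

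Several ingredients are borrowed. The space $\overline{X_{n,\theta}}$ and the use of the Schwarz--Christoffel map come from \cite{KNY}, and the inductive computation of the signature goes back to \cite{BG}. At equal weights our linear rule is Thurston's butterfly move \cite{Thurston}, and it has the form of a move in Mozes's numbers game \cite{Mozes}. The function $T_{ijk}$ is twice the trigonometric function called $N$ in \cite{KNY}. What we add is its derivation in the form \eqref{eq:T}, and the monotonicity argument which that form makes possible. No result of the papers named so far is assumed below.

Section~2 treats the geometrization and Section~3 the deformations.

\section{Geometrization}

\subsection{Hyperbolic polyhedra of polygons}

Let $\varphi=(\varphi_1,\dots,\varphi_m)$ be a list of numbers in $(0,\pi)$ with sum $2\pi$, indexed modulo $m$. Put $u_s=\exp\bigl(\sqrt{-1}(\varphi_1+\dots+\varphi_s)\bigr)$ and
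\[
E(\varphi)=\{x\in\real^m\mid x_1u_1+\dots+x_mu_m=0\}.
\]
Two consecutive $u_s$ are independent over $\real$, so any $m-2$ consecutive $x_s$ are coordinates on $E(\varphi)$. An element $x$ is a closed polygonal line with sides $x_su_s$, and its signed area is a quadratic form $\Area(x)$. The elements with all $x_s>0$ are the convex $m$-gons with exterior angles $\varphi_s$. They form an open set, which is nonempty because it contains the polygon circumscribed about the unit circle.

\begin{LemNum}\label{Lem:corner}
Suppose that $\alpha=\varphi_s$ and $\beta=\varphi_{s+1}$ satisfy $\alpha+\beta<\pi$, and let $\hat\varphi$ be the list in which these two entries are replaced by their sum. Define $\hat x$ by deleting $x_s$ from $x$ and replacing its neighbors by
\[
x_{s-1}+\frac{\sin\beta}{\sin(\alpha+\beta)}\,x_s,\qquad
x_{s+1}+\frac{\sin\alpha}{\sin(\alpha+\beta)}\,x_s .
\]
Then $x\mapsto(\hat x,x_s)$ is an isomorphism $E(\varphi)\to E(\hat\varphi)\oplus\real$, and
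\[
\Area(x)=\Area(\hat x)-\frac{\sin\alpha\sin\beta}{2\sin(\alpha+\beta)}\,x_s^2 .
\]
\end{LemNum}

\begin{proof}
The first claim follows from $\sin(\alpha+\beta)\,u_s=\sin\beta\,u_{s-1}+\sin\alpha\,u_{s+1}$. If $x$ is a convex $m$-gon, then $\hat x$ is obtained by attaching to the side $x_s$ a triangle with base angles $\alpha$ and $\beta$. So the quadratic identity holds on an open set, and hence everywhere.
\end{proof}

\begin{LemNum}\label{Lem:polyhedron}
The form $\Area$ has signature $(1,m-3)$. The set
\[
\Delta(\varphi)=\{x\in E(\varphi)\mid \Area(x)=1,\ x_s\geq0\text{ for all }s\}
\]
is a convex polyhedron of finite volume in one sheet of the hyperboloid $\Area^{-1}(1)$. It is compact if and only if no sum of consecutive $\varphi_s$ equals $\pi$.
\end{LemNum}

\begin{proof}
If some $\varphi_s+\varphi_{s+1}<\pi$, the signature follows from Lemma~\ref{Lem:corner} by induction. These sums have average $4\pi/m$, so the only other cases are triangles, with signature $(1,0)$, and parallelograms, where $\Area=x_1x_2\sin\varphi_2$ has signature $(1,1)$.

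A nonzero $x$ with all $x_s\geq0$ is either a convex polygon of positive area or a segment traversed twice. Thus in the projective model the inequalities $x_s\geq0$ define a polytope in the closed ball, and such a polytope has finite volume. It reaches the sphere at infinity exactly when two of the $u_s$ are opposite.
\end{proof}

\subsection{Identification of the faces}

Fix $\theta\in\Theta_n$. For an ordering $w=w_1\cdots w_n$ of the marks $1,\dots,n$, let $E_w$ and $\Delta_w$ be the space and the polyhedron belonging to $(\theta_{w_1},\dots,\theta_{w_n})$. Rotating or reversing $w$ only renumbers the coordinates, and we regard the result as the same polyhedron.

A point of $\Delta_w$ is a congruence class of \emph{marked polygons}. These are convex polygons of area one with the marks distributed among the vertices, so that each exterior angle is the total weight of the marks at that vertex. We obtain $\overline{X_{n,\theta}}$ from the $(n-1)!/2$ polyhedra by identifying points that represent the same class.

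The polyhedra containing a given marked polygon correspond to the ways of ordering the marks at each vertex. By Lemma~\ref{Lem:corner}, every equation $x_s=0$ defines a facet of $\Delta_w$. Hence the identifications are generated by pairing this facet with the facet $x_s=0$ of $\Delta_{w'}$, where $w'$ is $w$ with $i=w_s$ and $j=w_{s+1}$ exchanged.

The area formula of Lemma~\ref{Lem:corner} is symmetric in $\alpha$ and $\beta$. Therefore $(\hat x,x_s)\mapsto(\hat x,-x_s)$ is an isometry $E_w\to E_{w'}$. In side lengths it reads
\begin{equation}\label{eq:rule}
(x_{s-1},\ x_s,\ x_{s+1})\longmapsto(x_{s-1}+\kappa_{ij}x_s,\ -x_s,\ x_{s+1}+\kappa_{ij}x_s),
\end{equation}
with the other coordinates unchanged. It restricts to the pairing of the facets, and it places $\Delta_w$ on the side of the facet opposite to $\Delta_{w'}$. So the pairing is isometric, and \eqref{eq:rule} is the change of hyperbolic chart across the facet.

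To find the topology of $\overline{X_{n,\theta}}$, let $Y_\theta$ be the set of $n$-tuples in $\RP^1$ whose total weight at each place is less than $\pi$, modulo $\PGL(2,\real)$. Thus $Y_{\theta^0}=X_Y(n)$. Every such tuple has three distinct points, and holding them fixed gives a chart. Hence $Y_\theta$ is locally Euclidean of dimension $n-3$. Let $C_w\subset Y_\theta$ be the closure of the cell of $X(n)$ with cyclic order $w$.

\begin{LemNum}\label{Lem:SC}
There is a canonical homeomorphism $\sigma_\theta:Y_\theta\to\overline{X_{n,\theta}}$ taking each $C_w$ to $\Delta_w$. Two points collide exactly when their marks share a vertex of the image polygon.
\end{LemNum}

\begin{proof}
View $\RP^1$ as the unit circle, and $\PGL(2,\real)$ as the group of conformal and anticonformal automorphisms of the disc. For a configuration $z=(z_1,\dots,z_n)$ put
\[
F_z(\zeta)=\int_0^\zeta\prod_l(1-\xi/z_l)^{-\theta_l/\pi}\,d\xi .
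\]
We use the classical Schwarz--Christoffel theorem \cite[Chapter 6]{Ahlfors}. The function $F_z$ maps the disc conformally onto a convex polygon with vertices $F_z(z_k)$, the exterior angle there being the total weight at $z_k$. (It is univalent because the image of the circle is a closed line turning left through $2\pi$ in all.) Conversely, every conformal map of the disc onto a convex polygon is, up to a complex affine map, the integral formed in this way from the preimages of its vertices and its exterior angles. Riemann maps exist and are unique up to automorphisms of the disc. So, after scaling to area one, we get a bijection $\sigma_\theta$ with the stated effect on cells and collisions.

Fix $z^*$ and $k$, and let $\mu\pi<\pi$ be the total weight at $z_k^*$. On the radius $\xi=tz_k$ we have $|1-\xi/z_l|\geq1-t$. For $z$ near $z^*$, the factors with $z^*_l\ne z^*_k$ are bounded on this radius, so the integrand is at most a constant times $(1-t)^{-\mu}$. By dominated convergence the vertices depend continuously on $z$. Thus $\sigma_\theta$ is continuous on each $C_w$.

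In the charts above, with angular coordinates, $C_w$ is locally the convex cone defined by ordering each group of colliding points. Hence $C_w\to\Delta_w$ is a continuous bijection between $(n-3)$-manifolds with boundary, under which the boundaries correspond. Invariance of domain, applied to the doubles, shows that it is a homeomorphism. The lemma follows because the $C_w$ and the $\Delta_w$ are finite closed covers.
\end{proof}

Let $M$ be the space of configurations in which no three points collide. It is an open subset of every $Y_\theta$ and does not depend on $\theta$. For three marks $i,j,k$, fix an ordering $w$ beginning with $ijk$. Let $\gamma_{ijk}$ be a loop in $M$ along which the other points stay put, while these three pass one another in the sequence
\[
ijk\to jik\to jki\to kji\to kij\to ikj\to ijk .
\]
Its holonomy is the composite $g_{ijk}:E_w\to E_w$ of the six corresponding maps \eqref{eq:rule}.

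\begin{LemNum}\label{Lem:holonomy}
The map $g_{ijk}$ is not the identity, and its characteristic polynomial is
\[
(t-1)^{n-4}\bigl(t^2-(T_{ijk}^2-2)\,t+1\bigr).
\]
In particular $\det g_{ijk}=1$ and $\trace g_{ijk}=T_{ijk}^2+n-6$.
\end{LemNum}

\begin{proof}
The rule \eqref{eq:rule} is applied with $s=1,2,1,2,1,2$ and with coefficients $a,b,c,a,b,c$, where $a=\kappa_{ij}$, $b=\kappa_{ik}$, $c=\kappa_{jk}$. So $g_{ijk}$ fixes the $(n-4)$-dimensional subspace $x_1=x_2=0$ pointwise. On the quotient, with coordinates $(x_1,x_2)$, a step with coefficient $\kappa$ acts by $JB(\kappa)$ if $s=1$ and by $B(\kappa)J$ if $s=2$, where
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B(\kappa)=\begin{pmatrix}\kappa&1\\-1&0\end{pmatrix}.
\]
The factors $J$ cancel in pairs, and $g_{ijk}$ acts on the quotient by $A^2$, where
\[
A=B(c)B(b)B(a)=\begin{pmatrix}abc-a-c&bc-1\\1-ab&-b\end{pmatrix}.
\]
Since $\det A=1$ and $\trace A=T_{ijk}$, the polynomial is as stated. If $A^2=I$, then $A=\pm I$, which is impossible because $ab>1$.
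\end{proof}

By a \emph{hyperbolic cone-manifold} we mean a topological manifold made from finitely many convex hyperbolic polyhedra by pairing their facets isometrically, and complete in its path metric. A point is \emph{singular} if it has no neighborhood isometric to an open set of hyperbolic space.

\begin{ThNum}\label{Th:cone}
For every $\theta\in\Theta_n$, the space $\overline{X_{n,\theta}}$ is a connected hyperbolic cone-manifold of dimension $n-3$ and finite volume. It is homeomorphic to $Y_\theta$, and its nonsingular part is exactly $\sigma_\theta(M)$. In particular, $\overline{X_n}$ is homeomorphic to $X_Y(n)$, and
\begin{itemize}
\item it has no singular points for $n=5,6$, and has singular points for $n\geq7$;
\item it is compact if and only if $n$ is odd.
\end{itemize}
\end{ThNum}

\begin{proof}
Lemmas~\ref{Lem:polyhedron} and~\ref{Lem:SC} show that $\overline{X_{n,\theta}}$ is a manifold of finite volume homeomorphic to $Y_\theta$, and they decide compactness. It is connected because adjacent transpositions generate the symmetric group.

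For completeness consider the perimeter $P=\sum x_s$. It is a positive proper function on $\overline{X_{n,\theta}}$, and so is bounded away from zero. On $E_w$ write $P=\langle v,\cdot\,\rangle$, using the bilinear form of $\Area$. Then $|\nabla P|^2=P^2-\langle v,v\rangle$ on $\Delta_w$, so $\log P$ is Lipschitz. Hence closed bounded sets are compact.

Take a point of $\sigma_\theta(M)$ with $r$ colliding pairs. It lies in $2^r$ polyhedra, and its $r$ vanishing sides are pairwise nonadjacent. Apply Lemma~\ref{Lem:corner} to each of these sides, and give its length the sign $+$ or $-$ according to the order of the pair. This identifies all $2^r$ spaces $E_w$ isometrically with one Minkowski space $\hat E\oplus\real^r$, compatibly with the gluing. Near our point the polyhedra become the parts of the hyperboloid lying over the $2^r$ orthants of $\real^r$. So the point is nonsingular.

Any other point lies, for some $w=ijk\cdots$ with $\theta_i+\theta_j+\theta_k<\pi$, on the face $x_1=x_2=0$ of $\Delta_w$. This face is the polyhedron $\Delta(\theta_i+\theta_j+\theta_k,\theta_{w_4},\dots,\theta_{w_n})$, so it has codimension two. Around each of its interior points there are arbitrarily small loops with holonomy $g_{ijk}\neq1$. These points are therefore singular, and so is the whole face, since the singular set is closed.

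Finally, at equal weights three points can collide if and only if $6\pi/n<\pi$, that is, $n\geq7$.
\end{proof}

\begin{Remark}
The cone angle of $\overline{X_n}$ for $n\geq7$ can also be read from Lemma~\ref{Lem:corner}. Put $\kappa=1/\cos(2\pi/n)$. By that lemma the linear form $x_2+\frac\kappa2x_1$ is orthogonal to $x_1$, and by symmetry $x_1$ and $x_2$ have equal norms. So the cone angle is $6\omega$, where $\cos\omega=\kappa/2$, as found in \cite{KNY}.
\end{Remark}

\section{Deformation}

\subsection{Variation of the weights}

By Theorem~\ref{Th:cone}, each $\theta\in\Theta_n$ gives a hyperbolic structure on the fixed manifold $M$. Let
\[
\rho_\theta:\Pi=\pi_1(M)\longrightarrow \mathrm O^+(1,n-3)
\]
be its holonomy representation. We may take $\rho_\theta$ to be real analytic in $\theta$. Indeed, a loop in general position crosses a sequence of facets that is independent of $\theta$, and its holonomy is the corresponding product of the maps \eqref{eq:rule}. An analytic orthonormal frame of $E_{12\cdots n}$ comes from the Gram--Schmidt process, applied to the circumscribed polygon followed by all but one of the basis vectors for the coordinates $x_3,\dots,x_n$.

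By an \emph{embedding} we mean a smooth map that has injective derivative everywhere and is a homeomorphism onto its image. If $\Phi$ and $h$ are smooth and $h\circ\Phi$ is an embedding, then so is $\Phi$.

\begin{LemNum}\label{Lem:monotone}
For $n\geq5$, the map $T=(T_{ijk})_{i<j<k}:\Theta_n\to\real^{\binom n3}$ is an embedding.
\end{LemNum}

\begin{proof}
By \eqref{eq:kappa}, $\kappa_{ij}$ has positive partial derivatives in $\theta_i$ and $\theta_j$. By \eqref{eq:T},
\[
\frac{\partial T_{ijk}}{\partial\kappa_{ij}}=\kappa_{ik}\kappa_{jk}-1>0 .
\]
Hence $T_{ijk}$ has positive partial derivatives in $\theta_i$, $\theta_j$ and $\theta_k$.

Let $\theta\in\Theta_n$, and let $v$ satisfy $\sum v_i=0$ and $\|v\|=1$ in the maximum norm. Then $v$ has an entry $\geq1/n$ and an entry $\leq-1/n$. Since $n\geq5$, either its three largest entries are all $\geq0$, or its three smallest entries are all $\leq0$. For that triple, $t\mapsto T_{ijk}(\theta+tv)$ has nonzero derivative on the whole interval where $\theta+tv\in\Theta_n$. As $\Theta_n$ is convex, $T$ is an injective immersion.

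To see that the inverse is continuous, take a closed ball of radius $\delta$ about $\theta$ inside $\Theta_n$, and a lower bound $c>0$ for the above partial derivatives on this ball. The same triple gives
\[
\|T(\theta+tv)-T(\theta)\|\geq\frac cn\min(t,\delta)
\]
whenever $t>0$ and $\theta+tv\in\Theta_n$.
\end{proof}

It remains to recover $T$ from the holonomy. Lemma~\ref{Lem:holonomy} gives $T_{ijk}^2$, so only a square root has to be taken.

\subsection{Deformations of $\overline{X_5}$}

If $n=5$, any three weights have sum greater than $\pi$. So $Y_\theta=M$, and $\overline{X_{5,\theta}}$ is a closed hyperbolic surface marked by $\sigma_\theta$. Its twelve pentagons meet four at a vertex, which gives Euler characteristic $12-30+15=-3$. Thus $M\approx\#^5\RP^2$. The Teichm\"uller space $\mathcal T(\#^5\RP^2)$ carries its usual smooth structure, as a space of conjugacy classes of holonomy representations.

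\begin{ThNum}\label{Th:five}
The map $\Phi_5:\Theta_5\to\mathcal T(\#^5\RP^2)$, $\theta\mapsto\overline{X_{5,\theta}}$, is an embedding. In particular it is a local embedding at $\theta^0$.
\end{ThNum}

\begin{proof}
The map is smooth because $\rho_\theta$ is analytic in $\theta$. The loop $\gamma_{ijk}$ preserves orientation, since $\det g_{ijk}=1$. For any hyperbolic structure $\rho$ on the closed surface $M$ its holonomy is therefore a translation, whose trace in $\mathrm O^+(1,2)$ is at least $3$. So $h_{ijk}(\rho)=\sqrt{1+\trace\rho(\gamma_{ijk})}$ is a positive smooth function on $\mathcal T(\#^5\RP^2)$. By Lemma~\ref{Lem:holonomy}, $h_{ijk}\circ\Phi_5=|T_{ijk}|$. In particular $T_{ijk}$ never vanishes, so its sign is constant. By Lemma~\ref{Lem:monotone}, $(h_{ijk})\circ\Phi_5$ is an embedding, and hence so is $\Phi_5$.
\end{proof}

\subsection{Deformations of $\overline{X_6}$}

If $n=6$, then $M=X_Y(6)\approx\overline{X_6}$, and $\rho_\theta$ is the holonomy of the complement of the singular set in $\overline{X_{6,\theta}}$. The manifold $M$ is orientable. Indeed, it is the quotient of an open subset of $(\RP^1)^6$ by a free action of $\PGL(2,\real)$, this action preserves orientation because $6$ is even, and the adjoint action of the group has determinant $1$. Hence $\rho_\theta$ takes values in $\mathrm{SO}^+(1,3)\cong\PSL(2,\complex)$.

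Two standard facts from \cite[\S\S1.4, 3.1]{CS} serve to define the map we study. First, the holonomy of a complete orientable hyperbolic $3$-manifold lifts to $\SL(2,\complex)$. Choose any lift of $\rho_{\theta^0}$. Since $\Theta_6$ is simply connected, it extends uniquely to an analytic family of lifts $\tilde\rho_\theta$. Second, the characters of representations $\Pi\to\SL(2,\complex)$ form an affine algebraic set $X(\Pi)$, whose coordinates are the traces of finitely many elements, and the trace of every element is a polynomial in these coordinates. Smoothness of a map into $X(\Pi)$ refers to these coordinates.

\begin{ThNum}\label{Th:six}
The map $\Phi_6:\Theta_6\to X(\Pi)$ that sends $\theta$ to the character of $\tilde\rho_\theta$ is an embedding. In particular it is a local embedding at $\theta^0$.
\end{ThNum}

\begin{proof}
Let $\lambda^{\pm1}$ be the eigenvalues of $\tilde\rho_\theta(\gamma_{ijk})$, and let $\tau(\theta)=\lambda+\lambda^{-1}$ be its trace. The corresponding Lorentz transformation has eigenvalues $|\lambda|^{\pm2}$ and $(\lambda/\bar\lambda)^{\pm1}$, whose sum is $|\tau|^2$. By Lemma~\ref{Lem:holonomy} one of them equals $1$. So $|\lambda|=1$ or $\lambda$ is real, and in both cases $\tau$ is real. The same lemma now gives $\tau^2=T_{ijk}^2$.

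Both $\tau$ and $T_{ijk}$ are analytic on the connected set $\Theta_6$, so $\tau=\pm T_{ijk}$ with a constant sign. Thus $T$ is the composite of $\Phi_6$ with a polynomial map, and Lemma~\ref{Lem:monotone} finishes the proof.
\end{proof}

\begin{Remark}
The ideal vertices of the polyhedra of $\overline{X_6}$ are segments with three marks at each end, so its cusps correspond to the ten partitions of the marks into two triples. For a general weight, such a cusp survives if both triples have weight $\pi$. Otherwise the lighter triple $ijk$ can collide, and these collisions fill the cusp with a singular circle whose meridian is $\gamma_{ijk}$. These are the Dehn fillings of \cite{KNY}.
\end{Remark}

\end{document}
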